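\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\def\bA{{\mathbb A}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\fA{{\mathfrak A}}
\def\fS{{\mathfrak S}}
\def\Am{\mathrm{Am}}
\def\Aut{\mathrm{Aut}}
\def\Bir{\mathrm{Bir}}
\def\Tot{\mathrm{Tot}}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\PGL{\mathsf{PGL}}
\def\rH{{\mathrm H}}

\begin{document}

\title[Threefolds with large symmetry groups]{Equivariant geometry of threefolds with large symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a criterion for linearizability of actions on arbitrary rationally connected threefolds. It applies to all but finitely many nonsolvable groups, to all but finitely many groups of odd order, and to all groups with large center.
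\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

An action of a finite group $G$ on a variety $X$ is {\em linearizable} if it is equivariantly birational to the action on $\bP(V)$, for some representation $V$ of $G$. For surfaces, linearizable actions are classified \cite{DI,PSY}. Threefolds have been studied one family at a time, for instance singular cubics \cite{CTZ,CMTZ}, quadrics \cite{PZ}, and intersections of two quadrics \cite{HT,Sca}. The main tools are group cohomology, intermediate Jacobians, Burnside invariants, and specialization. They give necessary conditions, and specialization reaches only very general members of a family.

In this paper, the threefold is arbitrary and the group is large. We work over an algebraically closed field $k$ of characteristic zero. A {\em $G$-threefold} is a rationally connected threefold with a faithful $G$-action. It is equivariantly birational to a $G$-Mori fiber space $X\to B$, that is, to a Fano threefold, a del Pezzo fibration, or a conic bundle, with terminal singularities. We want to decide linearizability from {\em any one} such model.

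A {\em del Pezzo pencil} is a $G$-equivariant map $X\dashrightarrow\bP^1$ whose generic fiber has a smooth projective, geometrically rational $G$-model $F$ with $K_F^2\ge 1$. An algebraic torus $T\subset\Bir(X)$, normalized by $G$, is {\em adapted} to $X\to B$ if one of the following holds:
\begin{itemize}
\item[]{\bf (A1)} $\dim B=0$ and $T\subseteq\Aut(X)$, or $\dim B>0$ and $T$ preserves the subfield $k(B)\subset k(X)$;
\item[]{\bf (A2)} $\dim B=2$ and $T$ preserves a del Pezzo pencil that factors through $B$;
\item[]{\bf (A3)} $T$ commutes with a one-dimensional torus $T^-$ that acts regularly on the generic fiber of $X\to B$ and is normalized, but not centralized, by $G$.
\end{itemize}
Thus an adapted torus is found either in $\Aut(X)$ or from a fibration with base and fibers of dimension at most two. In {\bf (A3)} this fibration is $X\dashrightarrow X/T^-$. Our first result is an obstruction valid for all large groups.

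\begin{theo}
\label{thm:torus}
There is a constant $N$ such that, if $|G|>N$, then every linearizable three-dimensional $G$-Mori fiber space has an adapted torus $T$ of type {\bf (A1)} or {\bf (A2)} with $T\cap G\neq 1$.
\end{theo}

To obtain a criterion, we use the Amitsur group $\Am(X)\subseteq\rH^2(G,k^\times)$. It consists of the obstructions to linearizing invariant line bundles on a smooth projective model. It is a birational invariant \cite[Appendix]{BCDP}, and it vanishes for linear actions. We also single out two kinds of tori.

\subsection*{Conical tori}
A torus $T\simeq\bG_m$ is {\em conical} if it commutes with $G$ and $C:=T\cap G\ne1$. Then $X$ is birational to a $G$-line bundle over the surface $S=X/T$, and $C$ acts on the fibers via a faithful character $\chi$. We call $X$ a {\em cone} over $S$. A $G$-surface is {\em ruled} if it is birational to a $G$-line bundle over a curve. The relevant condition is:
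\begin{itemize}
\item[]{\bf (C)} $S$ is ruled; or $S$ is $G$-birational to $\bP^2$; or $S$ is $G$-birational to $\bP^1\times\bP^1$, with both rulings preserved, and $C$ acts via $\chi$ on some linearization of $\cO(1,-1)$.
\end{itemize}

\subsection*{Rotated tori}
Let $|G|$ be odd. A torus $T\simeq\bG_m^2$ is {\em rotated} if $G$ normalizes it and acts on it through a group of order 3. An element of $G$ that acts trivially on the curve $X/T$ and nontrivially on $T$ fixes three points in a general $T$-orbit. The relevant condition is:
\begin{itemize}
\item[]{\bf (R)} for each such element, these points sweep out rational curves.
\end{itemize}

\begin{theo}
\label{thm:main}
There is a constant $N$ with the following property. Let $G$ be a finite group such that
\begin{itemize}
\item its center $Z(G)$ has order $>N$, or
\item $G$ is nonsolvable and $|G|>N$, or
\item $|G|$ is odd and $|G|>N$.
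\end{itemize}
A rationally connected three-dimensional $G$-Mori fiber space $X\to B$ is linearizable if and only if $\Am(X)=0$ and there is an adapted torus that is conical and satisfies {\bf (C)}, or is rotated and satisfies {\bf (R)}.
\end{theo}

No genericity is assumed. It suffices to test one torus: any conical torus decides the question (Proposition~\ref{prop:cone}), and so does the rotated torus constructed in Proposition~\ref{prop:odd}. Likewise, any del Pezzo pencil can be used in {\bf (A2)} (Proposition~\ref{prop:pencil}). For groups with large center, the method also compares nonlinearizable actions.

\begin{theo}
\label{thm:conj}
There is an integer $e$ such that, if $G$ contains a central element $a$ with $a^e\ne1$, then every $G$-threefold $X$ is of one of the following types:
\begin{enumerate}
\item $X$ is a cone. If its base $S$ is not ruled, then $C$, the pair $\chi^{\pm1}$, and the $G$-birational class of $S$ form a complete set of birational invariants.
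\item $X$ is not a cone and has exactly one del Pezzo pencil.
\item $X$ is not a cone, has no del Pezzo pencil, and has exactly one $G$-equivariant fibration in rational curves.
\end{enumerate}
In particular, in cases (2) and (3), equivariant birational maps respect the fibration.
\end{theo}

We do not compute $N$ or $e$. For solvable groups of even order with small center, we prove only the obstruction in Theorem~\ref{thm:torus}, and not a criterion. This class includes the dihedral groups acting on the cubics with infinite automorphism groups in \cite{CMTZ}.

Our arguments draw on the following work. Boundedness of Fano varieties was applied to finite groups of birational maps in \cite{PS}. The link between large finite groups and tori appears in \cite{Mor} and, for $G$-solid threefolds, in \cite{CDK}. Boundedness of Sarkisov links was used in \cite{BLZ}. The divisor $4K_S+\Delta$ comes from Sarkisov's rigidity theorem \cite{Sar}. Lemma~\ref{lemm:essential} is an elementary form of the incompressibility of divisorial Burnside symbols \cite{KT,TYZ}. For the related question of which abelian groups can act, see \cite{Log}.

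The paper is organized as follows. Section~\ref{sect:cones} treats cones. In Section~\ref{sect:tori} we attach tori to Sarkisov links, and in Section~\ref{sect:pencils} we prove a rigidity result for del Pezzo pencils and deduce Theorem~\ref{thm:torus}. The last three sections correspond to the three classes of groups in Theorem~\ref{thm:main}.

\section{Cones}
\label{sect:cones}

In this section, $G$ is any finite group. We write $\sim_G$ for equivariant birationality. Actions on curves and surfaces need not be faithful.

\subsection*{Line bundles}
Let $L$ be a $G$-linearized line bundle on a smooth $G$-variety, and $\Tot(L)$ its total space. The kernel of the action on the base acts on $L$ via a character $\chi_L$. This character is trivial for the canonical bundle. We use two standard facts.
\begin{itemize}
\item We have $\Tot(L)\sim_G\Tot(L^{-1})$. If $\chi_L=\chi_{L'}$, then $\Tot(L)\sim_G\Tot(L')$, because $L^{-1}\otimes L'$ has an invariant rational section, by Hilbert's Theorem 90.
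\item A $G$-variety is birational to some $\Tot(L)$ if it has a faithful $\bG_m$-action commuting with $G$: take the line of rational functions of weight one. The same holds if it has an equivariant fibration in rational curves with an invariant rational section. Indeed, the complement of the section in the generic fiber is an affine line, and the barycenter of an orbit is a second invariant section.
\end{itemize}

\subsection*{Valuations}
Let $v$ be a $G$-invariant divisorial valuation of $k(X)$. Its {\em inertia group} is the kernel of the action on the residue field. This group acts faithfully on $\mathfrak m_v/\mathfrak m_v^2$ by roots of unity, so it is cyclic and central. For a $G$-threefold $X$, we call $v$ {\em essential} if its inertia group is nontrivial and its residue field is the function field of a nonruled $G$-surface.

\begin{lemm}
\label{lemm:essential}
Let $X=\Tot(L)$ be a cone over $S$. If $S$ is ruled, then $X$ has no essential valuations. Otherwise it has exactly two, given by the zero section and the section at infinity.
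\end{lemm}

\begin{proof}
It suffices to show that an essential $v$ is one of the two sections. If $v$ is trivial on $k(S)$, then its inertia group lies in $C$. Hence $v$ is a point of $\bP^1_{k(S)}$ fixed by a nontrivial scaling, i.e., $0$ or $\infty$.

Otherwise, $v$ restricts to an invariant divisorial valuation of $k(S)$, with valuation ring $R$. After blowing up $S$, it corresponds to a curve on $S$. Start with the regular two-dimensional scheme $\bP(L\oplus\cO)_R$, and blow up the center of $v$ repeatedly, until it becomes a curve $E$. By Zariski's lemma, this takes finitely many steps, all of them equivariant.

If no blowup is needed, then $E$ is the special fiber, and it has the invariant point $0$. If not, then $E$ is a projective line over the residue field of the last center $p$. The point $p$ lies on an invariant regular curve, namely the previous exceptional curve or the special fiber. The strict transform of that curve meets $E$ in an invariant rational point. In both cases the residue surface of $v$ is ruled, a contradiction.
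\end{proof}

\begin{coro}
\label{coro:cones}
Let $X,X'$ be cones with data $(C,\chi,S)$ and $(C',\chi',S')$, where $S$ is not ruled. Then $X\sim_GX'$ if and only if $C'=C$, $\chi'=\chi^{\pm1}$, and $S'\sim_GS$.
\end{coro}

\subsection*{Linearizability}

\begin{prop}
\label{prop:cone}
A cone $X=\Tot(L)$ is linearizable if and only if $\Am(X)=0$ and {\bf (C)} holds. These conditions are also sufficient when $G$ acts faithfully on the base $S$.
\end{prop}

\begin{proof}
Assume that $X\sim_G\bP(V)$, and write $V=V_1\oplus\dots\oplus V_s$ with irreducible $V_i$. A nontrivial $c\in C$ is central, so it lies in the torus $\bG_m^{s-1}$ that rescales the summands. Choose a one-dimensional subtorus containing $c$. It makes $\bP(V)$ a cone over a surface $S'$. If $s\ge3$, then $S'$ has a $\bG_m$-action commuting with $G$, so it is ruled. If $s=2$, then $S'=\bP^2$, or $S'=\bP(V_1)\times\bP(V_2)$ with the line bundle $\cO(1,-1)$. Now {\bf (C)} follows from Corollary~\ref{coro:cones}. The sign in $\chi^{\pm1}$ does not matter, since $\cO(2,-2)$ has a linearization with trivial character.

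Conversely, let $\Am(X)=0$. Each base below is a section of a projective bundle birational to $X$. Hence its invariant line bundles are linearizable.

Let $S=\bP^1\times\bP^1$. Then $S=\bP(V_1)\times\bP(V_2)$. After twisting $V_1$ by a character, we have $\chi_L=\chi_{\cO(1,-1)}$, so $X\sim_G\bP(V_1\oplus V_2)$.

Let $S=\bP^2$, and write $\chi_{\cO(1)}=\chi_L^j$. The degrees of linearized bundles with trivial character form a subgroup of $\bZ$, containing $3$ and $1-j\deg L$. Either this subgroup is $\bZ$, or $\deg L\equiv\pm1\pmod 3$. In both cases we may replace $L$ by a bundle of degree $-1$. Its total space is birational to a representation.

Let $S$ be ruled, say $S\sim_G\Tot(L_1)$ over $\bP^1$. Linearized line bundles on $\Tot(L_1)$ are pulled back from $\bP^1$, so $X\sim_G\Tot(L_1\oplus L_2)$. A monomial change of coordinates gives $\deg L_2=0$. The characters $\chi_{L_1},\chi_{L_2}$ generate the character group of the kernel of the action on $\bP^1$. Thus some bundle $\cO(1)\otimes L_1^i\otimes L_2^j$ has trivial character. If $\deg L_1$ is even, then this bundle has odd degree, and we tensor $L_1$ with it. Tensoring with a power of the canonical bundle then gives $\deg L_1=-1$. Hence $X$ is birational to the sum of a two-dimensional representation and a character.
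\end{proof}

\section{Tori}
\label{sect:tori}

We identify a fibration $X\dashrightarrow B$, with geometrically integral generic fiber, with the subfield $k(B)\subset k(X)$. The group $G$ acts semilinearly on the generic fiber.

\subsection*{Sarkisov links}
We use the equivariant Sarkisov program in the following form, see \cite{Corti,HM,Pro}. A $G$-birational map between three-dimensional $G$-Mori fiber spaces factors through a chain of $G$-Mori fiber spaces $X_i\to B_i$, $0\le i\le r$. For each $i<r$, there are
\begin{itemize}
\item $G$-morphisms $B_i\to Z_i\leftarrow B_{i+1}$ with connected fibers,
\item a terminal $G$-threefold $Y_i\to Z_i$, with $-K_{Y_i}$ nef and big over $Z_i$,
\item $G$-birational contractions $X_i\dashleftarrow Y_i\dashrightarrow X_{i+1}$ over $Z_i$.
\end{itemize}
Here $Y_i$ is the model in the link at which the antiflips end. If $Z_i$ is a surface, then $B_i$ and $B_{i+1}$ define the same fibration.

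\subsection*{Boundedness}
Call a projective pair $(Y,\Delta)$ over a field $K\supseteq k$ {\em admissible} if, over $\bar K$, either
\begin{itemize}
\item $\Delta=0$, $Y$ is terminal of dimension $\le3$, and $-K_Y$ is nef and big, or
\item $Y$ is a surface, $\Delta$ is reduced, $(Y,\frac14\Delta)$ is $\frac12$-log canonical, and $-(K_Y+\frac14\Delta)$ is ample.
\end{itemize}
Varieties of a given dimension that carry an $\epsilon$-log canonical weak log Fano structure form a bounded family \cite[Theorem 1.1]{Bir}. The two cases above go back to \cite{KMMT,Ale}. The degree of $\Delta$ is at most that of $-4K_Y$, so admissible pairs are bounded as well.

\begin{lemm}
\label{lemm:torus}
There is an integer $e_0$ with the following property. Let $(Y,\Delta)$ be admissible over $K$, and $A\subset\Aut_K(Y,\Delta)$ a finite abelian group. Then there is a $k$-torus $T(A)$, acting faithfully over $K$ on the anticanonical model of the pair, such that:
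\begin{enumerate}
\item $T(A)$ contains $A^{e_0}=\{x^{e_0}:x\in A\}$;
\item every $k$-automorphism of $(Y,\Delta)$, semilinear over $K$, that normalizes (respectively, centralizes) $A$ normalizes (respectively, centralizes) $T(A)$.
\end{enumerate}
\end{lemm}

\begin{proof}
By boundedness, there are constants $m,n,d$ such that
$$
W=\rH^0(Y,-m(4K_Y+\Delta))
$$
has dimension $\le n$ and embeds the anticanonical model $(Y',\Delta')$, with $Y'$ and $\Delta'$ cut out by equations of degree $\le d$. The group $A$ acts diagonalizably on $W$. Thus the algebra $K[A]\subset\mathrm{End}(W)$ spanned by $A$ is a product of copies of $K$.

Let $D$ be the subgroup of the split torus $K[A]^\times$ that preserves $(Y',\Delta')$. It is defined by equations of degree $\le d$ in at most $n$ variables. By B\'ezout's theorem, it has at most $d^n$ components. Put $e_0=(d^n)!$, and let $T(A)$ be the natural $k$-form of the split torus $D^\circ/\bG_m$. Then (1) is clear. The $k$-points of $D^\circ$ are $k$-linear combinations of elements of $A$, and semilinear automorphisms act $k$-linearly on $W$. This gives (2).
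\end{proof}

When $Y$ is the generic fiber of a fibration on $X$, we view $T(A)$ as a subgroup of $\Bir(X)$.

\begin{lemm}
\label{lemm:link}
Let $A\subset G$ be an abelian group acting trivially on $Z_i$, let $T(A)$ be the torus of the generic fiber of $Y_i\to Z_i$, and let $j\in\{i,i+1\}$. Over the generic point of $Z_i$, the torus $T(A)$ acts regularly on $X_j\to B_j$. If $A$ acts trivially on $B_j$, then $T(A)$ commutes with the torus of the generic fiber of $X_j\to B_j$.
\end{lemm}

\begin{proof}
We work over $k(Z_i)$. Since $Y_i$ is terminal, it extracts from its anticanonical model exactly the divisors of discrepancy zero. Hence $T(A)$ acts on $Y_i$ by isomorphisms in codimension one. It acts trivially on the class group, which is discrete. Both $X_j$ and $B_j$ are given by section rings of divisors on $Y_i$, so $T(A)$ acts on them compatibly. The last claim follows from Lemma~\ref{lemm:torus}(2), since $T(A)$ centralizes $A$.
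\end{proof}

\subsection*{Semicentral elements}
An element $a\in G$ is {\em semicentral}, with sign $\varepsilon:G\to\{\pm1\}$, if $\varepsilon$ is a character and $gag^{-1}=a^{\varepsilon(g)}$ for all $g\in G$. An {\em $\varepsilon$-torus} is a torus on which each $g\in G$ acts, by conjugation, as $t\mapsto t^{\varepsilon(g)}$.

Suppose that $G$ acts semilinearly on an admissible pair, and $a$ acts trivially on $K$. If $\varepsilon=1$, put $T_\varepsilon(a)=T(\langle a\rangle)$. Otherwise, $\ker\varepsilon$ centralizes $T(\langle a\rangle)$, and we let $T_\varepsilon(a)$ be the image of $t\mapsto t\cdot gt^{-1}g^{-1}$, where $\varepsilon(g)=-1$. In both cases,
\begin{equation}
\label{eq:semi}
T_\varepsilon(a)\ \text{ is an $\varepsilon$-torus containing }\ a^{2e_0}.
\end{equation}
Every subtorus of an $\varepsilon$-torus is an $\varepsilon$-torus, and every nontrivial torsion element lies in a one-dimensional subtorus. We put
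$$
e:=4e_0^2 .
$$

\section{Del Pezzo pencils}
\label{sect:pencils}

Fix a semicentral element $a$, with sign $\varepsilon$ and with $a^e\neq1$. A pencil is {\em homogeneous} if it is preserved by a one-dimensional $\varepsilon$-torus in $\Bir(X)$ containing $a^e$.

\subsection*{Conic fibrations}
Let $X\dashrightarrow S$ be a $G$-equivariant fibration in rational curves. A divisorial valuation of $k(S)$ is {\em bad} if the generic conic has no smooth model over the valuation ring that is equivariant under the stabilizer of the valuation. Each model of $S$ has finitely many bad prime divisors.

For an equivariant pencil $\pi:S\dashrightarrow\bP^1$ of rational curves, let $\delta(\pi)$ be the number of bad geometric points on its generic fiber. If the generic fiber of $X\dashrightarrow\bP^1$ has a smooth $G$-model $F$ on which the conic fibration is a morphism, then
\begin{equation}
\label{eq:delta}
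\delta(\pi)\le 8-K_F^2 .
\end{equation}

\begin{lemm}
\label{lemm:twofibers}
Let $G$ act semilinearly on a conic fibration over $\bP^1_K$. Assume that $\{0,\infty\}$ is $G$-stable and contains all bad points. Then the fibration has a $G$-model $F\to\bP^1_K$ with $F$ smooth and $-K_F$ nef and big.
\end{lemm}

\begin{proof}
Take a relatively minimal $G$-model $F$ whose fibers are smooth away from the bad points. Each singular fiber is a pair of lines, conjugate under the combined action of $G$ and the Galois group.

Suppose that there is a singular fiber. Then every geometric section $\Sigma$ has a conjugate $\Sigma'\ne\Sigma$. There are at most two singular fibers, so $2\Sigma^2\ge(\Sigma-\Sigma')^2\ge-2$. Thus $F_{\bar K}$ is a blowup of $\mathbb F_0$ or $\mathbb F_1$ in at most two points on distinct fibers, with no section of self-intersection below $-1$. It is a del Pezzo surface.

Otherwise, $F_{\bar K}\simeq\mathbb F_n$. If $n\ge3$, then the negative section is invariant. Taking a barycenter, we find a $K$-point over $0$, off this section, that is fixed by the stabilizer of $0$. The elementary transformation at its orbit lowers $n$ by one or two. We repeat this until $n\le2$.
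\end{proof}

\begin{lemm}
\label{lemm:twopencils}
Let $\pi\ne\pi'$ be equivariant pencils of rational curves on $S$, with $\delta(\pi),\delta(\pi')\le7$. Then the pencil on $X$ induced by $\pi$ is homogeneous.
\end{lemm}

\begin{proof}
{\em Step 1: a bounded model of $S$.}
Choose a smooth projective $G$-model $S$ on which $\pi,\pi'$ are morphisms, with fibers $f,f'$, and on which the sum $\Delta$ of the bad prime divisors has simple normal crossings. Put $D=K_S+\frac14\Delta$. Then $D\cdot f<0$ and $D\cdot f'<0$.

Let $H_0$ be an invariant ample $\bQ$-divisor, so small that $D+H_0$ is still negative on $f$ and $f'$. Since $f\cdot f'>0$, there is an $s>0$ such that $H_1=H_0+sf'$ satisfies
$$
(D+H_1)\cdot f=0,\qquad (D+H_1)\cdot f'<0 .
$$
The space $f^\perp$ is spanned by components of fibers of $\pi$. Hence $D+H_1\equiv E-cf$, for a unique effective vertical $\bQ$-divisor $E$ whose support contains no whole fiber. By uniqueness, $E$ is invariant. Intersecting with $f'$ shows that $c>0$. Thus $H=H_1+cf$ is ample, and $D+H\equiv E$.

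Let $\varphi:S\to S'$ contract the support of $E$, and put $\Delta'=\varphi_*\Delta$. The surface $S'$ is projective with rational singularities, and $\pi$ is a morphism on it. The divisor $-(K_{S'}+\frac14\Delta')\equiv\varphi_*H$ is ample, and
$$
D-\varphi^*(K_{S'}+\tfrac14\Delta')=E+(\varphi^*\varphi_*H-H)\ge0 .
$$
Therefore $(S',\Delta')$ is admissible.

{\em Step 2: lifting a torus to $X$.}
Put $b=a^{2e_0}$. If $b$ acts trivially on $S$, we apply \eqref{eq:semi} to its action on the generic conic, and we are done.

Otherwise, \eqref{eq:semi} gives a one-dimensional $\varepsilon$-torus $T_1\subset\Aut(S',\Delta')$ containing the image of $b$. Being connected, it preserves $\pi$. Write $k(S)=K(z)$, where $K=k(S)^{T_1}$ and $T_1$ scales $z$. Closed points of $\bP^1_K$ other than $0,\infty$ correspond to curves on $S'$ that are not $T_1$-invariant. Such curves are not in $\Delta'$, so they are not bad.

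Lemma~\ref{lemm:twofibers} now gives an admissible model $F\to\bP^1_K$ of $k(X)$, and $b$ acts trivially on $K$. The torus $T_\varepsilon(b)$ of $F$ contains $a^e$ and preserves the conic bundle, as in Lemma~\ref{lemm:link}. It commutes with $b$, which scales $z$ nontrivially. Hence it acts on $k(S)$ through $T_1$, and so it preserves $\pi$.
\end{proof}

\subsection*{Rigidity}

\begin{prop}
\label{prop:pencil}
Let $\pi$ be a del Pezzo pencil on a $G$-threefold $X$. Assume that $X$ is $G$-birational to a $G$-Mori fiber space over a point, or that $X$ has a del Pezzo pencil $\pi'\ne\pi$. Then $\pi$ is homogeneous.
\end{prop}

\begin{proof}
Start with a smooth model on which the generic fiber of $\pi$ has $K^2\ge1$, and run the equivariant minimal model program over $\bP^1$. This gives $X_0\to B_0$. Choose a chain of links from it to the given Fano model, or to a Mori fiber space obtained in the same way from $\pi'$.

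Suppose that $\pi$ factors through $Z_0,\dots,Z_{i-1}$, so that it factors through $B_i$. If $B_i$ is a surface, then $\delta(\pi)\le7$ for the conic fibration $X_i\to B_i$. Indeed, this follows from \eqref{eq:delta} if $i=0$ or $Z_{i-1}$ is a curve, and by induction if $Z_{i-1}$ is a surface.

If $\pi$ factors through every $Z_i$, then $B_r$ is not a point. Hence it is a surface carrying both $\pi$ and $\pi'$, and Lemma~\ref{lemm:twopencils} applies.

Otherwise, let $i$ be the first index such that $\pi$ does not factor through $Z_i$. Then $\dim Z_i\le1$. If $Z_i$ is a curve, then $B_i$ is a surface, and $B_i\to Z_i$ is a second pencil with $\delta\le7$, by \eqref{eq:delta}. Lemma~\ref{lemm:twopencils} applies again.

Let $Z_i$ be a point. By \eqref{eq:semi} and Lemma~\ref{lemm:link}, a one-dimensional $\varepsilon$-torus $T\ni a^e$ acts on $X_i\to B_i$. If $B_i$ is a curve, or if $T$ acts trivially on $B_i$, then $T$ preserves $\pi$. In the remaining case, the orbits of $T$ form an equivariant pencil $\lambda$ on the surface $B_i$. The degeneracy locus of $X_i\to B_i$ is $T$-invariant, so $\delta(\lambda)\le2$. If $\lambda=\pi$, then $T$ preserves $\pi$. If not, we apply Lemma~\ref{lemm:twopencils}.
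\end{proof}

\subsection*{Proof of Theorem~\ref{thm:torus}}
Since $X$ is linearizable, $G\subset\GL_4$. By Jordan's theorem, $G$ has a normal abelian subgroup $A$ of index at most an absolute constant $J$. Put $m=J!\,e$. The group $A$ has at most four generators, so $A^{me_0}\ne1$ when $|G|$ is large. If $\dim B=0$, we take $T(A)$.

Next, let $\pi$ be a del Pezzo pencil whose generic fiber has an admissible model. If $A^m$ acts trivially on the base, then $T(A^m)$ preserves $\pi$ and meets $G$ nontrivially. Otherwise, the image of $A$ in $\PGL_2$ is cyclic, of order not dividing $m$, and $G$ acts on it via a sign $\varepsilon$. Let $x\in A$ map to a generator. Then
$$
a=\prod_{g\in G/A}(gxg^{-1})^{\varepsilon(g)}
$$
is semicentral and has the same image as $x^{[G:A]}$. So $a^e\ne1$, and $\pi$ is homogeneous, by Proposition~\ref{prop:pencil}. This settles the case $\dim B=1$.

If $\dim B=2$, choose a chain from $X\to B$ to $\bP(V)$, and let $i$ be the first index with $\dim Z_i\le1$. Then $k(B_i)=k(B)$. If $Z_i$ is a point, then the torus $T(A)$ of $Y_i$ is of type {\bf (A1)}, by Lemma~\ref{lemm:link}. If $Z_i$ is a curve, then the previous paragraph gives a torus of type {\bf (A2)}. \qed

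\section{Groups with large center}
\label{sect:center}

\subsection*{Linearizability}

\begin{prop}
\label{prop:center}
Let $a\in G$ be central, with $a^e\ne1$. Every linearizable $G$-Mori fiber space $X\to B$ has a conical torus of type {\bf (A1)} or {\bf (A2)} containing $a^e$.
\end{prop}

\begin{proof}
Here $\varepsilon=1$. If $\dim B=0$, use \eqref{eq:semi}. If $\dim B=1$, use Proposition~\ref{prop:pencil}. If $\dim B=2$, consider the first link with $\dim Z_i\le1$ in a chain leading to $\bP(V)$. Apply \eqref{eq:semi} and Lemma~\ref{lemm:link} if $Z_i$ is a point, and Proposition~\ref{prop:pencil} if it is a curve.
\end{proof}

The center of a finite subgroup of $\GL_4$ has at most four generators. So it contains such an element $a$ whenever its order exceeds $e^4$. Propositions~\ref{prop:cone} and~\ref{prop:center} thus prove the necessity in Theorem~\ref{thm:main} when $|Z(G)|>e^4$. The sufficiency, for all three classes of groups, is given by Propositions~\ref{prop:cone} and~\ref{prop:rotated}.

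\begin{exam}
Let $n>e$ be odd, and let $h$ be a squarefree polynomial with $h(0)\ne0$. The group $G=\fA_5\times C_n$ acts on the rational threefold
$$
X_h=\{x_1^2+x_2^2+x_3^2=t\,h(t^n)\,x_4^2\}\subset\bP^3\times\bA^1,
$$
with $\fA_5$ acting orthogonally on $x_1,x_2,x_3$, and $C_n$ acting via $(t,x_4)\mapsto(\zeta_n^2t,\zeta_n^{-1}x_4)$. If $h$ is constant, then $X_h$ is birational to a three-dimensional representation.

Conversely, let $X_h$ be linearizable. By Proposition~\ref{prop:pencil}, some torus commuting with $G$ rescales $t$ nontrivially. All $\fA_5$-orbits on the geometric generic fiber have length $\ge12$, so no Sarkisov link starts from it. The torus therefore acts biregularly on the generic fiber and preserves its discriminant extension. This forces $h$ to be constant.
\end{exam}

\subsection*{Proof of Theorem~\ref{thm:conj}}
Case (1) is Corollary~\ref{coro:cones}. Assume that $X$ is not a cone. By \eqref{eq:semi}, no Mori model of $X$, and no link between such models, has a point as its base. By Proposition~\ref{prop:pencil}, $X$ has at most one del Pezzo pencil. If it has none, then all $B_i$ and $Z_i$ are surfaces. Hence all Mori models define the same conic fibration. Every equivariant fibration in rational curves comes from a Mori model, so it is unique. \qed

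\section{Nonsolvable groups}
\label{sect:nonsolvable}

In this section, $X\sim_G\bP(V)$, the group $G$ is nonsolvable, $|Z(G)|\le e^4$, and $|G|>Je^5$. Let $P$ be the last term of the derived series of $G$.

\subsection*{The group}

\begin{lemm}
\label{lemm:group}
We have $V=U\oplus U'$, with two-dimensional summands. The group $P\simeq2.\fA_5$ acts trivially on $U$ and faithfully on $U'$. Moreover, $G$ has a semicentral element $a$ of order $>e$, with sign $\varepsilon\neq1$.
\end{lemm}

\begin{proof}
Let $A$ be a normal abelian subgroup of index $\le J$. It is not central, so $G$ permutes the $A$-isotypic components of $V$ nontrivially. These are not all lines, as $G$ is nonsolvable. So their dimensions are $(2,2)$ or $(1,1,2)$, and $G$ exchanges the first two. The perfect group $P$ preserves each component and acts on it with determinant one.

In the first case, $P\subset\SL_2\times\SL_2$ maps onto $2.\fA_5$, so it contains an involution $(\pm1,\pm1)$. Together with its conjugate, this puts the scalar $-1$ in $G$. That is impossible, since $G$ acts faithfully on $\bP(V)$.

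In the second case, let $U$ be the sum of the two lines, and let $\varepsilon$ record their exchange. Then $P$ is as claimed. For $g$ with $\varepsilon(g)=-1$, consider the endomorphism $x\mapsto x\cdot gx^{-1}g^{-1}$ of $A$. Its kernel is central, and its image consists of matrices $\mathrm{diag}(\zeta,\zeta^{-1},1,1)$. Take for $a$ a generator of the image.
\end{proof}

Let $\tau$ be the central involution of $P$. We use the following observation:
\begin{itemize}
\item[$(*)$] A quotient of $G$ in which $P$ has nontrivial image and $a$ has order $>2$ is not a central extension of a subgroup of $\PGL_2$.
\end{itemize}
Indeed, that subgroup would be $\fA_5$, which has no nontrivial cyclic normal subgroup. Then the image of $a$ would be central, although it is conjugate to its inverse.

The threefold $\bP(V)$ is a cone over $\bP(U)\times\bP(U')$, with $\tau\in C$. This surface is not ruled, by $(*)$. So $X$ has two essential valuations $v_0,v_\infty$. Their residue fields are rational, and their inertia groups contain $\tau$.

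\begin{lemm}
\label{lemm:rank}
Every $\varepsilon$-torus $T\subset\Bir(X)$ has dimension at most one.
\end{lemm}

\begin{proof}
The group $P$ commutes with $T$, so elements of $P$ acting trivially on $K=k(X)^T$ are translations. This excludes $\dim T=3$. If $\dim T=2$, it shows that $P$ acts on $X/T=\bP^1$ through $\fA_5$, and that $\tau\in T$.

Since $\fA_5$ has no fixed point on $\bP^1$, the valuation $v_0$ is trivial on $K$. Its value on a $T$-eigenfunction therefore depends only on the weight, and does so linearly. An element $g$ with $\varepsilon(g)=-1$ preserves $v_0$ and negates the weights. So all eigenfunctions are units for $v_0$. But $\tau$ changes the sign of one of them, and hence does not lie in the inertia group, a contradiction.
\end{proof}

\subsection*{Linearizability}
Call a Mori model $X\to B$ {\em active} if $a^2$ acts nontrivially on $B$. An example is the $\bP^2$-bundle $\mathrm{Bl}_{\bP(U')}\bP(V)\to\bP(U)$.

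\begin{lemm}
\label{lemm:active}
An active model $X\to B$ has a conical torus acting along the fibers. It commutes with every torus that acts semilinearly on the generic fiber and centralizes $P$.
\end{lemm}

\begin{proof}
Let $B=\bP^1$. By $(*)$, $P$ acts trivially on $B$, and thus faithfully on the generic fiber. The only del Pezzo surfaces with a faithful action of $2.\fA_5$ are $\bP^2$ and $\mathbb F_1$, see \cite{DI}, and $\mathbb F_1$ is not minimal. On $\bP^2$, the group $P$ has a unique fixed point and a unique invariant line. The homotheties with this center and axis form a torus $\bG_m\ni\tau$. It is canonically identified with the scalars on the tangent space at the center. So it commutes with every semilinear automorphism normalizing $P$.

Let $B$ be a surface. Since $P$ cannot act faithfully on a conic, it acts nontrivially on $B$. Suppose that $v_0$ or $v_\infty$ is nontrivial on $k(B)$. Its restriction is an invariant divisorial valuation, with rational residue field, by L\"uroth's theorem. The inertia group of this restriction is central in the image of $G$, which contradicts $(*)$.

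So $v_0,v_\infty$ are trivial on $k(B)$. Then $\tau$ acts trivially on $B$, and $v_0,v_\infty$ are its two fixed points on the generic conic. Both are rational and $G$-invariant. The torus fixing them has the required properties.
\end{proof}

\begin{prop}
\label{prop:nonsolvable}
If $X\to B$ is not active, then the torus $T^-=T_\varepsilon(a^2)$ of its generic fiber is one-dimensional, and $X$ has a conical torus commuting with $T^-$.
\end{prop}

\begin{proof}
Choose a chain from $X\to B$ to an active model, and let $X_j\to B_j$ be its first active member. For $i<j$, the element $a^2$ acts trivially on $B_i$ and $Z_i$. So the generic fibers of
$$
X_0\to B_0,\quad Y_0\to Z_0,\quad X_1\to B_1,\quad\dots,\quad Y_{j-1}\to Z_{j-1}
$$
carry $\varepsilon$-tori $T_\varepsilon(a^2)$, each containing $a^{4e_0}\ne1$. Consecutive tori commute, by Lemma~\ref{lemm:link}, and thus generate an $\varepsilon$-torus. By Lemma~\ref{lemm:rank}, they are all one-dimensional and equal to $T^-$.

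By Lemma~\ref{lemm:link}, $T^-$ acts semilinearly on the generic fiber of $X_j\to B_j$. It centralizes $P$, so Lemma~\ref{lemm:active} gives the conical torus.
\end{proof}

Every Mori model of $X$ therefore has a conical torus of type {\bf (A1)} or {\bf (A3)}. It satisfies {\bf (C)}, by Proposition~\ref{prop:cone}. This proves Theorem~\ref{thm:main} for nonsolvable groups.

\section{Groups of odd order}
\label{sect:odd}

In this section, $|G|$ is odd, so every action of $G$ on $\bP^1$ has cyclic image.

\subsection*{Linearizability}

\begin{prop}
\label{prop:rotated}
Let $X$ be a $G$-threefold with $\Am(X)=0$, and $T$ a rotated torus satisfying {\bf (R)}. Then $X$ is linearizable.
\end{prop}

\begin{proof}
Write $K=k(X)^T=k(u)$, with $G$ scaling $u$. Let $G_0$ be the kernel of the action on $K$, and $A$ the centralizer of $T$ in $G$. Elements of $G_0\cap A$ are translations of finite order, so they lie in $T$. The character lattice of $T$ is $\bZ[\zeta_3]$. Choose an eigenfunction $x$ whose weight generates it as a $\bZ[\zeta_3]$-module. For $g\in G\setminus A$, put
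$$
\phi=x\cdot g(x)\cdot g^2(x)\in K^\times .
$$
Then $k(X)=k(u,x,g(x))$ and $g^3(x)=x\cdot g(\phi)/\phi$. Replacing $x$ by $hx$, with $h\in K^\times$, multiplies $\phi$ by $h\cdot g(h)\cdot g^2(h)$. We claim that, after suitable choices, the $G$-action on $u,x,g(x)$ is monomial, up to constant factors.

{\em Case 1: $G_0\subseteq A$.} Then $G_0\subset T$. Choose $g$ generating $G/G_0$. The order $m$ of this quotient is divisible by 3. Divisors on $\bP^1\setminus\{0,\infty\}$ form a free module over $\bZ[g]/(g^m-1)$. Let $d$ be the divisor of $\phi$ there. Since $g^m$ multiplies $x$ by a constant,
$$
\frac{g^m-1}{1+g+g^2}\,d=(g-1)(1+g^3+\dots+g^{m-3})\,d=0 .
$$
Hence $d$ is divisible by $1+g+g^2$. So we can arrange that $\phi$ is a constant multiple of a power of $u$. Then $g$ and $G_0$ act monomially.

{\em Case 2: $G_0\not\subseteq A$.} Choose $g\in G_0\setminus A$. Its fixed curve is given by $x=g(x)=g^2(x)$, that is, by $x^3=\phi$. By {\bf (R)} and the Hurwitz formula, the divisor of $\phi$ modulo 3 is supported at no more than two points.

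An element $\alpha\in A$ sends $x$ to $h_\alpha x$, with $h_\alpha\in K^\times$. It commutes with $g$ modulo $G_0\cap A\subset T$. Therefore
\begin{equation}
\label{eq:cube}
\alpha(\phi)\in k^\times h_\alpha^3\,\phi .
\end{equation}
So $G$ preserves the support above. Since $|G|$ is odd, it fixes the support pointwise, and we may assume that the support lies in $\{0,\infty\}$. Multiplying $\phi$ by a cube, we make it a constant multiple of a power of $u$. Then \eqref{eq:cube} shows that each $h_\alpha$ is constant, and the action is monomial.

In both cases, $G$ acts on the lattice of monomials through a group of order 3. The kernel of the norm is a saturated sublattice isomorphic to $\bZ[\zeta_3]$, and the action on the quotient $\bZ$ is trivial. Thus $X$ is birational to a $G$-line bundle over a two-dimensional torus on which $G$ acts by translations and rotations of order 3. This torus has $\bP^2$ as an equivariant compactification. We conclude by Proposition~\ref{prop:cone}.
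\end{proof}

\subsection*{Existence of adapted tori}

\begin{lemm}
\label{lemm:R}
A rotated torus $T$ that preserves a $G$-equivariant fibration $X\dashrightarrow S$ in rational curves satisfies {\bf (R)}.
\end{lemm}

\begin{proof}
The kernel $\mu$ of the action of $T$ on $S$ is a proper subgroup normalized by $G$, so it is finite. Over the open orbit $T/\mu\subset S$, the threefold is birational to $(T\times R)/\mu$, where $R$ is a rational curve. Then $X/T=R/\mu$.

Let $g$ act trivially on $X/T$ and nontrivially on $T$. It fixes a point of $T/\mu$, and we take for $R$ the fiber over this point. Since $g$ acts trivially on $R/\mu$, it agrees on $R$ with some $t\in\mu$. So $t^{-1}g$ fixes $R$ pointwise. As $t^{-1}g$ is conjugate to $g$ under $T$, a translate of $R$ is a component of the fixed curve of $g$. The other components are translates of this one.
\end{proof}

\begin{prop}
\label{prop:odd}
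Let $X\to B$ be a linearizable $G$-Mori fiber space, with $|Z(G)|\le e^4$ and $|G|>3(3ee_0)^4$. Then it has a torus of type {\bf (A1)} that is either conical, or rotated and satisfies {\bf (R)}.
\end{prop}

\begin{proof}
Let $X\sim_G\bP(V)$. The group $G$ is nonabelian of odd order, so $V=V_3\oplus V_1$, with $V_3$ irreducible of dimension three. Finite primitive subgroups of $\GL_3$ have even order, so $V_3$ is monomial. Hence $G$ has a normal abelian subgroup $A$ of index 3. Let $\sigma$ generate $G/A$, and write endomorphisms of abelian groups additively. The group
$$
A_1=[G,G]=(\sigma-1)A
$$
is annihilated by $1+\sigma+\sigma^2$, and has order $|A|/|Z(G)|>(3e_0)^4$. It acts trivially on every base of dimension $\le1$.

Whenever $G$ acts semilinearly on an admissible variety, with $A_1$ acting faithfully over the ground field, put
$$
T'=(\sigma-1)\,T(A_1).
$$
This makes sense because $A$ centralizes $T(A_1)$. Since $(\sigma-1)^2=-3\sigma$ on $A_1$, the torus $T'$ contains $A_1^{3e_0}\ne1$. Its character lattice is a $\bZ[\zeta_3]$-module of rank $\le3$ over $\bZ$. So $\dim T'=2$. In particular, the admissible variety is not a curve. By the same rank count, two commuting tori of this form in $\Bir(X)$ coincide.

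Let $\dim B\le1$, and let $T'$ be the torus of the generic fiber. It is rotated and of type {\bf (A1)}. Choose a chain leading to the $\bP^1$-bundle $\mathrm{Bl}_{\bP(V_1)}\bP(V)\to\bP(V_3)$, and let $j$ be the first index with $\dim B_j=2$. By Lemma~\ref{lemm:link}, consecutive tori attached to $X_0,Y_0,\dots,Y_{j-1}$ commute, so they all equal $T'$. Hence $T'$ preserves $X_j\to B_j$, and it satisfies {\bf (R)}, by Lemma~\ref{lemm:R}.

Let $\dim B=2$, and suppose that the kernel of the action on $B$ is nontrivial. It is cyclic of odd order. Its two fixed points on the generic conic have different tangent characters, so both are rational. The group $G$ has odd order and cannot exchange them. The torus fixing them is conical.

Finally, let $\dim B=2$, with $G$ acting faithfully on $B$. In a chain leading to $\bP(V)$, take the first index with $\dim Z_i\le1$, so that $k(B_i)=k(B)$. If $Z_i$ were a curve, then $A_1$ would act faithfully on the generic conic of $B_i\to Z_i$, which we have excluded. So $Z_i$ is a point. The torus $T'$ of $Y_i$ is rotated and preserves $k(B)$, by Lemma~\ref{lemm:link}. It satisfies {\bf (R)}, by Lemma~\ref{lemm:R}.
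\end{proof}

Together with Propositions~\ref{prop:cone}, \ref{prop:center}, and~\ref{prop:rotated}, this completes the proof of Theorem~\ref{thm:main}.

\end{document}
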